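\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\na{\nabla}
\def\C{\mathbb{C}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Existence of integrable hierarchies on F-manifolds]{Existence of integrable hierarchies and flat structures on F-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrable hierarchy of hydrodynamic type endows the underlying F-manifold with a compatible connection. We study the inverse problem: which germs of generically semisimple F-manifolds carry such a hierarchy? We solve it, in any dimension, for the germs that are simple in codimension two. This class contains all simple F-manifolds and the base spaces of all universal unfoldings. For these germs the existence of a hierarchy, of a compatible connection and of a flat structure are equivalent to each other and to the solvability of a \emph{linear} system. If the tangent algebra at the base point is a Frobenius algebra, the system is always solvable and the germ is a Frobenius manifold, which can be taken conformal in the irreducible quasi-homogeneous case. As examples we obtain Frobenius manifolds from Legendrian varieties, and we attach a three-dimensional F-manifold to every loopless trivalent planar map. It carries a hierarchy if and only if the map is uniform.
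\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Systems of hydrodynamic type of the form
\begin{equation}\label{sys}
w_t=X\circ w_x,
\end{equation}
where $\circ$ is the product of an F-manifold \cite{HM}, are the common setting of Tsarev's theory \cite{Ts} and of its non-diagonalisable extensions. Their integrability is encoded in a \emph{compatible connection} \cite{LPR}. This is a torsionless connection for which $\na\circ$ is symmetric and whose curvature satisfies
\begin{equation}\label{3RC}
Z\circ R(W,Y)X+W\circ R(Y,Z)X+Y\circ R(Z,W)X=0.
\end{equation}
Lorenzoni, Perletti and van Gemst \cite{LPvG} constructed this connection from a frame of commuting flows on a regular F-manifold. Arsie and Lorenzoni \cite{AL} extended the theory to cyclic F-manifolds.

In these works the system is given. In this paper only the product is given, and we ask whether a hierarchy exists. Near a semisimple point the structure functions can be made constant and there is nothing to prove. The problem lives on the caustic, where the product degenerates. It contains the question of which F-manifolds are flat in the sense of Manin \cite{Man}, or Frobenius in the sense of Dubrovin \cite{Du}. Positive answers are known, among others, for
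\begin{itemize}
\item germs with smooth analytic spectrum, which are the base spaces of universal unfoldings \cite[Theorem 5.6]{He}, by the theory of primitive forms \cite{SK,SM};
\item orbit spaces of Coxeter groups and of well-generated complex reflection groups \cite{Du,He,KMS};
\item regular germs \cite{DH1} and two-dimensional germs \cite{DH2}.
\end{itemize}
David and Hertling \cite[Conjecture 7.2]{DH2} conjectured that every irreducible generically semisimple germ carries a $(T)$-structure, which amounts to the existence of a flat structure.

Let $M_k$ be the set of points $p$ at which $T_pM$ has a local summand of dimension at least $k$. We say that $M$ is \emph{simple in codimension two} if
\begin{equation}\label{tame}
\codim M_k\ge k-1,\qquad k=2,3,4.
\end{equation}
For $k=2$ this is generic semisimplicity. Nothing is assumed about the nature of the points of $M_4$, which include the base point in all the interesting cases of dimension at least four.

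In the first part of the paper we prove that, under \eqref{tame}, the following are equivalent (Theorem \ref{main}):
\begin{itemize}
\item[(a)] $M$ carries an integrable hierarchy;
\item[(b)] $M$ carries a compatible connection;
\item[(c)] $M$ carries a flat structure;
\item[(L)] there is a holomorphic connection on $TM$ such that
\[d_\na C=0,\qquad \tr\big(C_Z\,R(X,Y)\big)=0,\qquad\text{where } C_X=X\circ.\]
\end{itemize}
The quadratic terms cancel from the second equation, so that (L) is a linear system. It holds automatically when $T_0M$ is a Frobenius algebra. We deduce that, under \eqref{tame}, \emph{a germ is a Frobenius manifold if and only if its tangent algebra is a Frobenius algebra} (Theorem \ref{frob}). For quasi-homogeneous germs these structures can be chosen homogeneous (Theorem \ref{hom}). The construction uses the product alone, and needs neither a superpotential nor Hodge theory.

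In the second part we apply the criterion. We obtain Frobenius manifolds with singular spectrum from five homogeneous Legendrian varieties. We then decide (L) for an infinite family of three-dimensional germs of a type left unclassified in \cite{BH}. The family is indexed by trivalent planar maps, and (L) singles out the uniform ones (Theorem \ref{poly}). Thus (L) is a genuine restriction, and under \eqref{tame} it is exactly what must be added to the conjectured existence of $(T)$-structures.

Several ideas are borrowed. A flat structure may be viewed as a quantisation of the analytic spectrum, which is a singular Lagrangian variety \cite{Gi}. Condition (L) is the analogue of the condition for quantising a line bundle on a smooth Lagrangian submanifold \cite{DS,BGKP}, and Lemma \ref{poincare} is a statement about the deformation complex of \cite{SvS}. Extension across codimension three is modelled on the theorem of Kashiwara and Vilonen \cite{KV}. The factorisation in Gevrey classes goes back to Malgrange \cite{Mal}, and the last step is K.~Saito's choice of a primitive section. We prove the versions that we need.

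Section 1 fixes the notation and proves the easy implications. Section 2 describes the germs off $M_4$. Section 3 proves the main theorem, and Section 4 treats metrics and Euler vector fields. Section 5 contains the examples and Section 6 some open questions.

\section{F-manifolds with compatible connection}
\subsection{F-manifolds}
Everything is holomorphic, and $M$ is a small representative of an $n$-dimensional germ at $0$. An F-manifold has a commutative associative product $\circ$ on $TM$, with unit $e$, such that $\L_{X\circ Y}(\circ)=X\circ\L_Y(\circ)+Y\circ\L_X(\circ)$. An Euler vector field satisfies $\L_E(\circ)=\circ$. We use the following facts.
\begin{itemize}
\item[(F1)] The splitting of $T_pM$ into local algebras extends to a splitting of the germ at $p$ into a product of irreducible germs, and Euler vector fields split accordingly. The sets $M_k$ are analytic \cite[Theorem 2.11, Proposition 2.5]{He}.
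\item[(F2)] The irreducible generically semisimple germs of dimension two are the germs $I_2(m)$, $m\ge3$, with $e=\d_t$ and $\d_s\circ\d_s=s^{m-2}e$. Up to multiples of $e$, the Euler vector field is $t\d_t+\frac2m s\d_s$ \cite[Theorem 4.7]{He}. The one-dimensional germ is denoted by $A_1$.
\item[(F3)] If $M$ is generically semisimple and $\codim M_3\ge2$, there is an Euler vector field $E$ with $E\circ$ nilpotent at $0$. Indeed, it exists off the caustic $M_2$, extends to the points of type $I_2(m)\times A_1^{n-2}$, and then extends everywhere by Hartogs' theorem \cite[Theorem 2.15 and proof of Theorem 2.16(f)]{BH}.
\end{itemize}
Simple F-manifolds in the sense of \cite{He} satisfy $\codim M_k\geq k-1$ for all $k$. Base spaces of universal unfoldings satisfy \eqref{tame}, because only the singularities $A_1,A_2,A_3$ occur in codimension at most two. Hence so does every germ whose spectrum is smooth outside codimension three.

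From now on we assume \eqref{tame} and fix $E$ as in (F3). Let $u^1,\dots,u^n$ be the eigenvalues of $U=E\circ$, and let $B$ be the hypersurface where they are not distinct. Off $B$ they are canonical coordinates, with idempotents $e_i=\d/\d u^i$.

A \emph{spectral function} is a tuple $\chi=(\chi_i)$ of holomorphic functions off $B$, permuted together with the $u^i$ by analytic continuation. Spectral $1$-forms are defined in the same way. We identify $\chi$ with the operator of multiplication by $\sum_i\chi_ie_i$, and we call it \emph{extendable} if this vector field extends holomorphically across $B$. An endomorphism commuting with all $C_X$ is the multiplication by its value on $e$. Hence the extendable functions are precisely the holomorphic endomorphisms commuting with $C$. They are preserved by $\chi\mapsto E\chi=\L_E\chi$.

The \emph{diagonal part} of an endomorphism $A$ is the spectral function $du^i(Ae_i)$. The diagonal part of a connection is the spectral $1$-form $\theta_i=du^i(\na e_i)$. For $\End(TM)$-valued $1$-forms we write $[A\wedge A'](X,Y)=[A_X,A'_Y]-[A_Y,A'_X]$.

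\subsection{Hierarchies and connections}
For a connection on $TM$ we put
\[d_\na C(X,Y)=\na_X(C_Y)-\na_Y(C_X)-C_{[X,Y]}.\]
For torsionless connections, $d_\na C=0$ is the symmetry of $\na\circ$.

\begin{definition}
An \emph{integrable hierarchy} on $M$ is a frame of vector fields at $0$ whose flows \eqref{sys} commute pairwise. A \emph{compatible connection} is a torsionless connection satisfying $d_\na C=0$ and \eqref{3RC}. A \emph{flat structure} is a flat compatible connection with $\na e=0$. A \emph{Frobenius metric} is a non-degenerate metric with $g(X\circ Y,Z)=g(X,Y\circ Z)$ whose Levi-Civita connection is a flat structure.
\end{definition}

In the frame $e_i$, the condition $d_\na C=0$ says that the off-diagonal entries of the connection form are
\begin{equation}\label{omega}
\omega^i_j=\gamma_{ij}\,(du^i-du^j),\qquad i\ne j,
\end{equation}
for some functions $\gamma_{ij}$. Since $\omega^i_j\wedge\omega^j_i=0$, the diagonal part of the curvature is $d\theta$. Therefore
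\[\text{(L)}\iff d_\na C=0\ \text{ and }\ d\theta=0,\]
which is a linear inhomogeneous system for the Christoffel symbols. Condition \eqref{3RC} reads $du^i\wedge R^i_j=0$, and in particular it implies $du^i\wedge d\theta_i=0$.

Evaluating $d_\na C=0$ on $e$ shows that if $\na e=0$ then $\na$ is torsionless. In that case $\gamma_{ij}=\theta_i(e_j)$, so $\na$ is determined by $\theta$.

\begin{proposition}\label{easy}
We have \textup{(c)} $\Rightarrow$ \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(L)}.
\end{proposition}
\begin{proof}
Off $B$, the flows of a frame commute if and only if its members solve a common system $\d_jX^i=\gamma_{ij}(X^j-X^i)$, $i\ne j$. This holds for the parallel vector fields of a flat structure, so (c) implies (a).

Given a hierarchy $X_{(1)},\dots,X_{(n)}$, define a holomorphic connection by $\na_YX_{(a)}=Y\circ[e,X_{(a)}]$. Off $B$ the same equations are satisfied by the connection \eqref{omega} with $\na e=0$ built from the above $\gamma_{ij}$, and that connection is compatible \cite[Section 3.3]{LPvG}. By continuity (b) holds.

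Assume (b). Take coordinates $(t,x)$ with $e=\d_t$, and write $\na=d+\Gamma$. Then $C$ is independent of $t$, and $U=t+U'(x)$ with $U'(0)$ nilpotent. Write $u^i=t+\xi^i(x)$. The equation $dC+[\Gamma\wedge C]=0$ shows that $\Gamma_e$ commutes with $C$. Hence $\Gamma-C\Gamma_e$ solves the same equation, and it has no $dt$-component. Expand it as $\sum_kt^k\Gamma_k(x)$, so that $[\Gamma_k\wedge C]=0$ for $k\ge1$. The series
\[\Gamma^\flat=\sum_{k\ge0}(-U')^k\,\Gamma_k\]
converges near $0$ and again solves the equation. The $i$-th diagonal entry of $d+\Gamma^\flat$ is the pull-back of $\theta_i$ under $x\mapsto(-\xi^i(x),x)$, that is, its restriction to $\{u^i=0\}$. It is closed because $du^i\wedge d\theta_i=0$.
\end{proof}

\begin{remark}\label{Tstr}
A $(T)$-structure over $M$ \cite{DH2} is given in a suitable trivialisation by an operator $D=C+z\na+z^2A+\cdots$ such that $z^{-1}D$ is flat. Flatness gives $d_\na C=0$ and $R+[C\wedge A]=0$, and so it implies \textup{(L)}. Conversely, a flat structure gives the $(T)$-structure $C+z\na$.
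\end{remark}

\section{The local structure in codimension two}
Throughout this section $p\notin M_4$, and $\prod_\alpha N_\alpha$ is the splitting of the germ at $p$. All the factors have dimension at most three.

\subsection{Technical lemmas}
\begin{lemma}\label{weights}
Each factor $N_\alpha$ has coordinates $x^0=t,x^1,\dots$ centred at $p$, in which its unit is $e_\alpha=\d_t$ and
\[E_\alpha=\sum_{a\ge0}d_ax^a\d_a,\qquad d_0=1,\qquad d_a\in\mathbb Q\cap(0,1)\ \text{ for }a\ge1,\]
is an Euler vector field. Moreover $E=\sum_\alpha(E_\alpha+c_\alpha e_\alpha)$ for some constants $c_\alpha$.
\end{lemma}
\begin{proof}
By (F1) and (F2) we only have to treat a factor $N$ of dimension three, with $U$ nilpotent at $p$. Put $t=\frac13\tr U$, so that $e(t)=1$ and $E(t)=t$. On $S=\{t=0\}$ the characteristic polynomial of $U$ is $\xi^3+f_2\xi+f_3$, with $Ef_k=kf_k$.

By \eqref{tame}, near any point of $S\setminus\{p\}$ the germ is $A_1^3$ or $A_1\times I_2(m)$. There the locus $u^1=u^2=u^3$ is empty or a single trajectory of $e$. Hence $p$ is an isolated zero of $(f_2,f_3)$, and this map is a finite branched covering of a neighbourhood of $p$ in $S$ onto a polydisc. The flow of $2\pi iE$ covers a periodic flow on the polydisc, so it is periodic. By Cartan's theorem it is linear and diagonal in suitable coordinates, which we extend to $N$ as first integrals of $e$.

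The weights $d_a$ are rational. They are positive because $f_2$ and $f_3$ do not both vanish on a coordinate axis. For $a\ge1$ the eigenvalues $\d_au^i$ of $\d_a\circ$ have weight $1-d_a$ and are not all zero. They vanish at $p$, since they coincide there and their sum is $3\d_at=0$. Thus $d_a<1$.
\end{proof}

Tensors on $N_\alpha$ split into homogeneous components for $\L_{E_\alpha}$. By the lemma,
\begin{equation}\label{bound}
\text{vector-valued and endomorphism-valued $1$-forms have weights }>-1.
\end{equation}
Let $S_\alpha\subset N_\alpha$ be the slice $\{t=0\}$, embedded in $M$ by fixing the other factors at $p$. We call $i$ a \emph{sheet} of $N_\alpha$ if $e_i$ is tangent to $N_\alpha$. An extendable locally constant function near $p$ has the form $\sum_\alpha \kappa_\alpha e_\alpha$ with constant $\kappa_\alpha$, because its values on the sheets of $N_\alpha$ have a common limit at $p$.

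Let $\nu$ be the diagonal part of a holomorphic $\End(TM)$-valued $1$-form $\Gamma$. On the sheets of $N_\alpha$, restrict $\nu$ to $S_\alpha$ and pull it back by the projection $M\to S_\alpha$. We denote the resulting spectral form by $\nu^\natural$. By \eqref{bound}, $\nu^\natural=\sum_{w>-1}\nu_w$ with $\L_E\nu_w=w\nu_w$.

\begin{lemma}\label{poincare}
Assume that $[C\wedge\Gamma]=0$ and $d\nu=0$. Then, near $p$:
\begin{itemize}
\item[(i)] $\nu=\nu^\natural+d\chi$ for some extendable $\chi$;
\item[(ii)] if $Q(\L_E)\nu=d\psi$ for a polynomial $Q\ne0$ and an extendable $\psi$, then $\nu=\sum_{Q(w)=0}\nu_w+d\chi$ for some extendable $\chi$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\alpha$. Let $y$ be one of the coordinates vanishing on $S_\alpha$, that is, the coordinate $t$ of $N_\alpha$ or a coordinate of another factor. Then $C_{\d_y}$ acts on $TN_\alpha$ as a scalar. The $\alpha$-th diagonal block of the identity $[C_X,\Gamma_{\d_y}]=[C_{\d_y},\Gamma_X]$ shows that this block of $\Gamma_{\d_y}$ commutes with $C$. So $\nu(\d_y)$ is extendable on the sheets of $N_\alpha$. The product on $TN_\alpha$ does not depend on the variables $y$. Hence the integral of $\nu$ along rays in these variables is extendable, and the homotopy formula gives (i).

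For (ii), by (i) we may assume $\nu=\nu^\natural$. Restricting to $S_\alpha$ and splitting $\psi$ into homogeneous components, we get $Q(w)\nu_w=d\psi_w$. Take $\chi=\sum_{Q(w)\ne0}\psi_w/Q(w)$, which converges because the weights form a discrete set.
\end{proof}

\subsection{Local flat structures}
Let $\na$ be a solution of (L). Restrict it to the factor $N_\alpha$ through $p$, project it to $TN_\alpha$, and average it over the periodic flow of $2\pi iE_\alpha$. Since (L) is linear and invariant under this flow, we obtain a homogeneous solution $\na^\alpha$ of (L) on $N_\alpha$. Put $\na^p=\bigoplus_\alpha\na^\alpha$, and let $\theta^p$ be its diagonal part.

\begin{lemma}\label{localflat}
The connection $\na^p$ is a flat structure near $p$, and $\L_E\na^p=0$.
\end{lemma}
\begin{proof}
The form $\na^\alpha e_\alpha$ has weight $-1$, so it vanishes by \eqref{bound}. Hence $\na^\alpha$ is torsionless. Its Christoffel symbols have weights less than $1$ and so do not depend on $t$. This gives $\L_E\na^p=0$.

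The component $R^a_{bcl}$ of the curvature has weight $d_a-d_b-d_c-d_l$, and it vanishes if this number is negative. So $R=0$ if $\dim N_\alpha\le2$. In dimension three only $R(\d_1,\d_2)=e_\alpha\otimes\varphi$ can survive, for some $1$-form $\varphi$. Its diagonal entries are $\varphi(e_i)$, and they vanish by (L).
\end{proof}

In particular $\theta^p(E)$ is locally constant, since $\theta^p$ is closed and invariant.

\begin{lemma}\label{normal}
If \textup{(L)} is solvable, it has a solution with $\L_E^2\theta=d\psi$ for an extendable $\psi$. For any such solution and any $p\notin M_4$ there is an extendable $\chi_p$ near $p$ with
\begin{equation}\label{chi}
\theta=\theta^p+d\chi_p.
\end{equation}
\end{lemma}
\begin{proof}
Let $\na$ be any solution. Near $p$, Lemma \ref{poincare} applies to $\Gamma=\na-\na^p$ and $\nu=\theta-\theta^p$.

Suppose that $p$ is of type $I_2(m)\times A_1^{n-2}$. Then $\nu^\natural$ vanishes on the sheets of the factors $A_1$. On the two remaining sheets the idempotents are $\frac12(\d_t\pm s^{1-m/2}\d_s)$, so
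\[\nu^\natural=\big(A(s)\pm A'(s)\,s^{1-m/2}\big)\,ds\]
with $A,A'$ holomorphic. The function $\pm s^{l+2-m/2}$ is extendable for $l\ge m-3$. Hence $\nu^\natural(E)$ is extendable up to finitely many terms, whose weights lie in $W_m=(-1,1)\cap\frac1m\mathbb Z$.

Only finitely many $m$ occur on $M$. Choose a polynomial $P$ with $P(0)=1$ vanishing at all the non-zero elements of the corresponding sets $W_m$. By Lemma \ref{poincare}(i), the function $\psi=E\,P(E)\big(\theta(E)\big)$ is extendable near every such $p$. It is then extendable everywhere, by Hartogs' theorem. The flow of $E$ preserves the affine space of solutions of (L), so $P(\L_E)\na$ is again a solution. Its diagonal part $\theta'=P(\L_E)\theta$ satisfies $\L_E^2\theta'=d\psi$.

For the second claim we apply Lemma \ref{poincare}(ii) with $Q(w)=w^2$. The component $\nu_0$ vanishes, because on each $S_\alpha$ the form $\theta^p$ is the component of weight zero of $\theta$.
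\end{proof}

\section{From the linear system to a flat structure}
In this section we fix a solution of (L) as in Lemma \ref{normal}. The flat structures $\na^p$ do not agree on overlaps. We shall see that the operators $z\na^p+C$ do agree, up to canonical gauge transformations.

A \emph{gauge transformation} is a formal series $G=1+zG_1+z^2G_2+\cdots$ with coefficients in $\End(TM)$. A series is \emph{Gevrey} if on each compact set $|G_j|\le A^{j+1}j!$ for some $A$. This class is closed under products, derivatives and inversion of gauge transformations. If the coefficients are holomorphic across $B$, Gevrey bounds off $B$ imply Gevrey bounds everywhere, by the maximum principle.

\subsection{The local gauge transformations}
Let $p\notin M_4$, and put $\E_0=z\d_z+\L_E$ and $\mu=\na^pE$. Let $\delta=\theta^p(E)+1$ be the diagonal part of $\mu$. By Lemma \ref{localflat},
\[\na^p+z^{-1}C+\big(\d_z-z^{-1}\mu-z^{-2}U\big)dz\]
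is a flat connection. We recall its formal diagonalisation (see \cite{Du,ABLR}). Off $B$, the recursion
\begin{equation}\label{rec}
[U,\Psi_{j+1}]=j\Psi_j-\mu\Psi_j+\Psi_j\delta,\qquad\Psi_0=1,
\end{equation}
has a unique solution $\Psi=\sum_j\Psi_jz^j$, and this solution is Gevrey. It conjugates the $dz$-component to $\d_z-z^{-1}\delta-z^{-2}U$. Flatness then forces the other components to be diagonal and free of positive powers of $z$:
\[\Psi^{-1}(z\na^p+C)\Psi=z(d+\theta^p)+C,\]
where $d$ is the trivial connection in the frame $e_i$. By uniqueness, $\Psi$ commutes with $\E_0$ and preserves the splitting $\bigoplus_\alpha TN_\alpha$.

Now put $h_p=\exp\chi_p$ and
\[\Psi_p=h_p^{-1}\Psi h_p,\qquad D_p=h_p^{-1}(z\na^p+C)h_p,\qquad \E_p=h_p^{-1}\E_0h_p=\E_0+E\chi_p.\]
The operators $D_p$ and $\E_p$ are holomorphic near $p$. By \eqref{chi},
\begin{equation}\label{Dtheta}
\Psi_p^{-1}D_p\Psi_p=D^\theta:=z(d+\theta)+C,\qquad[\Psi_p,\E_p]=0,
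\end{equation}
and $D^\theta$ does not depend on $p$.

\begin{proposition}\label{overlap}
The gauge transformation $\Psi_q\Psi_p^{-1}$ extends holomorphically across $B$ on the overlap of the neighbourhoods of $p$ and $q$, and it is Gevrey.
\end{proposition}
\begin{proof}
It is enough to prove that $G=\Psi_q\Psi_p^{-1}$ is holomorphic at $q$ itself, for every $q$ in the neighbourhood of $p$. The general case follows by comparing $\Psi_p$ and $\Psi_q$ with $\Psi_{q'}$, for each $q'$ in the overlap.

The function $\E_p-\E_q=\theta^q(E)-\theta^p(E)$ is extendable and locally constant. It is therefore a constant combination of the units of the factors at $q$, and it commutes with $\Psi_q$. By \eqref{Dtheta},
\[G^{-1}D_qG=D_p,\qquad G^{-1}\E_pG=\E_p.\]

Suppose that $G=G'H$, where $H$ is a gauge transformation holomorphic at $q$ and $G'=1+z^jG'_j+\cdots$ with $j\ge1$. We show that $G'_j$ is holomorphic at $q$, and the claim follows by induction. The operators
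\[G'^{-1}D_qG'=HD_pH^{-1},\qquad G'^{-1}\E_pG'=H\E_pH^{-1}\]
have holomorphic coefficients. The coefficient of $z^j$ in the first shows that $[C,G_j']$ is holomorphic. Since
\[G'_jX-X\circ G'_je=-[C_X,G'_j]e,\]
we can modify $H$ so that $G'_j=\chi$ is a spectral function. Then
\[G'^{-1}D_qG'=D_q+z^{j+1}\Gamma+\cdots,\qquad G'^{-1}\E_pG'=\E_p+z^j\psi+\cdots.\]
Here $\Gamma$ is holomorphic with diagonal part $d\chi$, and $\psi=(j+E)\chi$ is extendable. Both $z^{-1}D_q$ and its conjugate are flat, so $[C\wedge\Gamma]=0$.

Apply Lemma \ref{poincare}(ii) at $q$, with $Q(w)=w+j$. This polynomial has no root greater than $-1$. Hence $\chi=\chi'+\kappa$ with $\chi'$ extendable and $\kappa$ locally constant. Finally $j\kappa=\psi-(j+E)\chi'$ is extendable, and so is $\chi$.
\end{proof}

\subsection{Gluing}
If $0\notin M_4$, Lemma \ref{localflat} already gives a flat structure. So let $0\in M_4$. By \eqref{tame} there are coordinates $(x^1,x^2,x^3,x'')$ with $M_4\cap\{x''=0\}=\{0\}$. For suitable radii, the closures of the Stein domains
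\[V_i=\{|x^1|,|x^2|,|x^3|<\rho_+,\quad |x^i|>\rho_-,\quad |x''|<\rho\},\qquad i=1,2,3,\]
do not meet $M_4$. Put $V=V_1\cup V_2\cup V_3$.

\begin{proposition}\label{glue}
After slightly shrinking $V$, there is a gauge transformation $\Phi$ on $V\setminus B$ such that each $\Phi\Psi_p^{-1}$ is holomorphic across $B$ and Gevrey. The operator $D=\Phi D^\theta\Phi^{-1}$ extends to a neighbourhood of $0$. In the coordinate frame it has the form
\begin{equation}\label{D}
D=zd+C+z\Gamma(x,z),
\end{equation}
where $\Gamma$ is Gevrey, and $z^{-1}D$ is flat.
\end{proposition}
\begin{proof}
Let $\G_\tau$ be the Banach algebra of matrix series with norm $\sum_j|g_j|\tau^j/j!$. The only character of the corresponding scalar algebra is evaluation at $z=0$. Hence the series in $\G_\tau$ with $g_0=1$ form a Banach Lie group, which is contractible.

Cover the closure of $V$ by finitely many of the neighbourhoods in Proposition \ref{overlap}. For small $\tau$, the $\Psi_q\Psi_p^{-1}$ form a holomorphic cocycle with values in this group. By Bungart's Oka principle \cite{Bu}, a topologically trivial holomorphic principal bundle over a Stein manifold, with a complex Banach Lie structure group, is holomorphically trivial. So a gauge transformation $\Phi_i$ with the required property exists on each $V_i\setminus B$. Put $g_{ij}=\Phi_i\Phi_j^{-1}=1+a_{ij}$.

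Shrink the radii slightly and expand in Laurent series in $x$. Use the $\ell^1$ norm in which $(x^i)^l$ has weight $\max(\rho_+^l,\rho_-^l)$, the variables $x''$ have weight $\rho$, and the coefficients are measured in $\G_\tau$. This is an algebra norm. The $a_{ij}$ have finite norm, which tends to zero with $\tau$ because they are divisible by $z$.

The additive \v Cech complex of $\{V_1,V_2,V_3\}$ is a sum of eight complexes, according to the set of $i\in\{1,2,3\}$ for which the exponent of $x^i$ is negative. If this set is empty, the cohomology is in degree $0$. If it has three elements, the cohomology is in degree $2$. Otherwise the complex is acyclic. So there are bounded operators $h$, acting monomial by monomial, with $\check\delta h+h\check\delta=1$ on $1$-cochains.

The cocycle condition gives $\check\delta a=-a_{12}a_{23}$. Hence $b=ha$ satisfies $a_{ij}=b_j-b_i+O(\|a\|^2)$. Replacing $\Phi_i$ by $(1+b_i)\Phi_i$ turns $a$ into a cochain of norm $O(\|a\|^2)$. For small $\tau$ the iteration converges, and in the limit the $\Phi_i$ coincide.

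Near $p\in V$ we have $D=GD_pG^{-1}$ with $G=\Phi\Psi_p^{-1}$. So $D$ has the form \eqref{D} on $V$. By Hartogs' theorem its coefficients extend, with the same bounds, to a polydisc centred at $0$. Flatness extends by analytic continuation.
\end{proof}

\subsection{Convergence}
\begin{proposition}\label{birk}
Let $D$ be as in \eqref{D}. There is a unique series $G=\sum_{j\ge0}G_j(x)z^j$, with coefficients holomorphic near $0$ and $G(0,z)=1$, such that $GDG^{-1}=zd+K(x)$ with $K$ independent of $z$.
\end{proposition}
\begin{proof}
We need $z\,dG=G(C+z\Gamma)-KG$, where necessarily $K=G_0CG_0^{-1}$. Contracting with $Y=\sum_ax^a\d_a$ gives
\begin{equation}\label{fix}
G=1+\sum_aI\Big(x^az^{-1}\big(GC_a-G_0C_aG_0^{-1}G\big)+x^aG\Gamma_a\Big),
\end{equation}
where $I$ divides the terms of degree $k$ in $x$ by $k$. The expression following $z^{-1}$ is divisible by $z$. Equation \eqref{fix} determines $G$ recursively in the degree, which proves uniqueness.

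Take the $\ell^1$ norm in which $z^j$ times a monomial of degree $k$ in $x$ has weight $\tau^j\sigma^k\,k!/(j+k)!$. It is an algebra norm, because $\binom{k+k'}{k}\le\binom{j+k+j'+k'}{j+k}$. For small $\tau$ and $\sigma$ the norms of $C_a$ and $\Gamma_a$ are finite, and they do not increase as $\sigma$ decreases. The operator $g\mapsto I(x^ag)$ has norm at most $\sigma$. On series divisible by $z$, the operator $g\mapsto I(x^az^{-1}g)$ has norm $\sigma/\tau$. So for $\sigma\ll\tau$ the right-hand side of \eqref{fix} is a contraction of a ball centred at $1$. This gives a solution with holomorphic coefficients.

By construction $GDG^{-1}=zd+K+\sum_{j\ge1}z^jA_j$ with $A_j(Y)=0$. Contracting the flatness condition with $Y$ gives $\L_YA_j+[K_Y,A_{j+1}]=0$ for $j\ge1$. Since $K_Y$ vanishes at $0$, induction on the degree in $x$ shows that all $A_j$ vanish.
\end{proof}

The flatness of $d+z^{-1}K$ gives $dK=0$. Hence $\hat\na=G_0^{-1}\circ d\circ G_0$ is a flat connection with $d_{\hat\na}C=0$. The parallel vector field $v=G_0^{-1}e(0)$ is invertible for $\circ$ near $0$. Put
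\begin{equation}\label{prim}
\na_XY=v^{-1}\circ\hat\na_X(v\circ Y).
\end{equation}
This connection is flat and satisfies $d_\na C=0$ and $\na e=0$. It is therefore torsionless, and it is a flat structure. Together with Proposition \ref{easy}, this proves the main result.

\begin{theorem}\label{main}
For a germ of F-manifold that is simple in codimension two, the following are equivalent:
\begin{itemize}
\item[(a)] it carries an integrable hierarchy;
\item[(b)] it carries a compatible connection;
\item[(c)] it carries a flat structure;
\item[(L)] the linear system $d_\na C=0$, $\tr(C_ZR(X,Y))=0$ has a holomorphic solution.
\end{itemize}
\end{theorem}

\section{Frobenius metrics and Euler vector fields}
\subsection{Frobenius metrics}
\begin{theorem}\label{frob}
A germ of F-manifold that is simple in codimension two carries a Frobenius metric if and only if $T_0M$ is a Frobenius algebra.
\end{theorem}
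\begin{proof}
Necessity is clear. Conversely, choose a closed $1$-form $\epsilon$ such that $g(X,Y)=\epsilon(X\circ Y)$ is non-degenerate at $0$, and put $\eta_i=\epsilon(e_i)$. Since $\epsilon$ is closed, the Levi-Civita connection of $g$ satisfies $d_\na C=0$ \cite[Theorem 2.15]{He}. Its diagonal part is $\theta=\frac12d\log\eta$, so it solves (L). The endomorphism $g^{-1}\L_Eg$ is holomorphic and has eigenvalues $2\theta_i(E)+2$ on the $e_i$. Hence $\theta(E)$ is extendable, and this solution has the property in Lemma \ref{normal}. If $0\in M_4$ we run the construction of Section 3 with it.

For $p\notin M_4$ put $g^p=g(h_p^{-1}\cdot,h_p^{-1}\cdot)$. Its entries satisfy $d\log\eta^p=2\theta^p$, so $g^p$ is a direct sum of metrics on the factors $N_\alpha$. The function $\delta=\theta^p(E)+1$ is extendable and locally constant, so it is constant on each factor, and these metrics are homogeneous. The $g^p$-adjoint of $\na^p$ is thus a sum of homogeneous connections with $d_\na C=0$ and diagonal part $\theta^p$. By \eqref{bound} it annihilates $e$, so it equals $\na^p$. Therefore $g^p$ is a Frobenius metric, which settles the case $0\notin M_4$.

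Moreover $\mu-\delta$ is skew-symmetric for $g^p$ and commutes with $\delta$. The uniqueness of the solution of \eqref{rec} gives $\Psi(-z)^*\Psi(z)=1$ with respect to $g^p$. So $\Psi_p$ has the same property with respect to $g$. It follows that the matrix
\[S(x,z)=\Phi(-z)^{-T}\,g\,\Phi(z)^{-1}\]
is unchanged if $\Phi$ is replaced by $\Phi\Psi_p^{-1}$. Hence $S$ is holomorphic and Gevrey on $V$, and it extends to a neighbourhood of $0$. Writing $D=zd+\Omega(z)$, we have
\begin{equation}\label{S}
S(x,-z)^T=S(x,z),\qquad z\,dS=S\,\Omega(z)-\Omega(-z)^TS,
\end{equation}
because these relations hold for the pair $(D^\theta,g)$ and are gauge covariant.

The square root of $g(0)^{-1}S(0,z)$ exists in $\G_\tau$. Using it as a constant gauge transformation, we arrange that $S(0,z)=g(0)$. After applying the series $G$ of Proposition \ref{birk}, the second relation in \eqref{S} becomes $dS_j=S_{j+1}K-K^TS_{j+1}$, with $S_j(0)=0$ for $j\ge1$. By induction on the degree in $x$ we get $S_j=0$ for $j\ge1$, and then $dS_0=0$. This says that $\hat\na g=0$. Hence the invariant metric $g(v\circ\cdot,v\circ\cdot)$ is parallel for the flat structure \eqref{prim}.
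\end{proof}

\subsection{Quasi-homogeneous germs}
We call $M$ \emph{quasi-homogeneous} if $E=\sum_ad_ax^a\d_a$ in some coordinates, with rational weights of any sign.

\begin{theorem}\label{hom}
Let $M$ be quasi-homogeneous and simple in codimension two. If \textup{(L)} holds, there is a flat structure with $\na\na E=0$. If $M$ is irreducible and $T_0M$ is a Frobenius algebra, there is a Frobenius metric such that $\L_Eg$ is a constant multiple of $g$.
\end{theorem}
\begin{proof}
If $0\notin M_4$, take $\na^0$ and $g^0$. Otherwise, average a solution of (L) over the flow of $2\pi iE$, so that $\L_E\theta=0$. In the Frobenius case, take for $\epsilon$ the differential of a homogeneous coordinate that does not vanish on the socle of $T_0M$. Then $g$ is homogeneous and again $\L_E\theta=0$.

Now $E\chi_p$ is locally constant, so $\Psi_p$ commutes with $\E_0$. Hence $\E=\Phi\E_0\Phi^{-1}$ is holomorphic and Gevrey on $V$, and it extends to a neighbourhood of $0$. It satisfies $[\E,D_X]=D_X+D_{[E,X]}$.

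Integrating a linear differential equation in $\G_\tau$, we obtain the flow of $2\pi i\E$, which covers the periodic flow of $2\pi i(z\d_z+E)$. After one period it is a gauge transformation commuting with $z\E-D_E=z^2\d_z-U+O(z)$. Off $B$ the eigenvalues of $U$ are distinct, so this gauge transformation is the identity. Thus the flows of $2\pi i\E$ and $2\pi i\E_0$ are two actions of the same circle. The average of their ratio is a Gevrey gauge transformation that conjugates $\E$ to $\E_0$.

In the new gauge $D$ and $S$ are homogeneous, and so is the square root used to normalise $S$. By uniqueness, the series $G$ of Proposition \ref{birk} is homogeneous. Hence so are $\hat\na$, $v$, the connection \eqref{prim} and the Frobenius metric. For a flat torsionless connection, $\L_E\na=0$ is equivalent to $\na\na E=0$.
\end{proof}

If all the weights are positive, homogeneous tensors are polynomial. Then (L) is a finite system of linear algebraic equations, and the structures of Theorem \ref{hom} are polynomial.

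\section{Examples}
\subsection{Legendrian varieties}
The varieties $(\mathbb P^1)^3$, $LG(3,6)$, $G(3,6)$, the spinor variety of dimension $15$ and $E_7/P_7$ are Legendrian in their minimal embeddings in $\mathbb P^{2d-1}$, with $d=4,7,10,16,28$ \cite{LM}. Their degrees are $n=6,16,42,286,13110$. The affine cone $\Lambda\subset\C^{2d}$ over any of them is Lagrangian and Gorenstein, and it is smooth off the origin.

Choose generic linear Darboux coordinates $(x,p)$, so that $\Lambda\cap\{x=0\}=\{0\}$. Choose a basis $1,p_1,\dots,p_d,\phi_1(p),\phi_2(p),\dots$ of the $n$-dimensional algebra $\mathcal O_\Lambda/(x)$ consisting of monomials. Following \cite{Gi}, consider
\[L=\Big\{\Big(t,\ x-\sum_jy_j\frac{\d\phi_j}{\d p},\ y;\ 1,\ p,\ \phi(p)\Big)\ :\ (x,p)\in\Lambda\Big\}\subset T^*\C^n.\]
This variety is Lagrangian and isomorphic to $\Lambda\times\C^{n-d}$. Near the origin it is finite and flat over $\C^n$, and the fibre coordinates form a basis of $\mathcal O_L$ over the base. So it is the spectrum of an irreducible quasi-homogeneous F-manifold \cite[Chapter 3]{He}. The tangent algebra $\mathcal O_\Lambda/(x)$ is a Frobenius algebra, and $L$ is singular in codimension $d\ge4$.

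By Theorem \ref{hom}, \emph{these five germs are conformal Frobenius manifolds}. Since their spectra are singular, they are not base spaces of universal unfoldings.

\subsection{Dimension three: trivalent maps}
Let $\Pi$ be a connected trivalent map on the sphere, without loops, with $2k\ge4$ vertices. It has $3k$ edges and $k+2$ faces $F$, of sizes $m_F\ge2$. By the Riemann existence theorem (see \cite{LZ}), its Belyi function can be written as $4f_2^3/\Delta$, where
\[\Delta=4f_2^3+27f_3^2=\prod_F\ell_F^{m_F}.\]
Here $f_2,f_3$ are coprime binary forms in $(x,y)$ of degrees $2k,3k$, and the $\ell_F$ are pairwise non-proportional linear forms. On $\C^3$ with coordinates $(t,x,y)$, let $u^i=t+\xi^i$, where $\xi^i$ are the roots of $\xi^3+f_2\xi+f_3$.

\begin{proposition}\label{MPi}
The $u^i$ are canonical coordinates of a polynomial F-manifold $M_\Pi$, with $e=\d_t$ and $E=t\d_t+\frac1k(x\d_x+y\d_y)$. It is simple in codimension two, and $T_0M_\Pi\cong\C[X,Y]/(X,Y)^2$.
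\end{proposition}
\begin{proof}
The Jacobian of $(f_2,f_3)$ is non-zero and has degree $5k-2$. It is divisible by $\prod_F\ell_F^{m_F-1}$, which has the same degree. So the Jacobian of $(u^1,u^2,u^3)$ is a constant multiple of $\prod_F\ell_F^{m_F/2-1}$, and the $u^i$ are local coordinates off $B=\{\Delta=0\}$.

At a point of $\{\ell_F=0\}$ off the $t$-axis exactly two roots meet. With $m=m_F$ we can write
\begin{equation}\label{face}
u^{1}=w+\sigma,\qquad u^{2}=w-\sigma,\qquad\sigma=s^{m/2},
\end{equation}
where $w$ and $u^3$ are holomorphic and $s$ is a unit times $\ell_F$. By the formula for the Jacobian, $(w,s,u^3)$ are local coordinates. In them $\d_s\circ\d_s=\frac{m^2}4s^{m-2}\d_w$, so the product is holomorphic there. It extends to the $t$-axis by Hartogs' theorem, and the F-manifold identity holds by continuity. By homogeneity the structure functions are polynomial, and the products of $\d_x$ and $\d_y$ vanish at $0$. Finally, the set $M_3$ is the $t$-axis.
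\end{proof}

We call $\Pi$ \emph{uniform} if the unordered triple of the sizes of the faces around a vertex is the same for all vertices. The classical examples are the three trivalent Platonic solids, the seven trivalent Archimedean solids, the prisms, and the necklaces of bigons.

\begin{theorem}\label{poly}
The germ $M_\Pi$ carries an integrable hierarchy if and only if $\Pi$ is uniform. In this case its homogeneous flat structure is
\begin{equation}\label{eps}
\Gamma^i_{ij}=\frac{\varepsilon_j}{u^i-u^j},\qquad\varepsilon_i+\varepsilon_j=1-\frac2{m_{ij}}\qquad(i\ne j),
\end{equation}
where $m_{ij}$ is the size of the faces at which $u^i$ meets $u^j$.
\end{theorem}

This is the Lauricella structure attached in \cite[Section 3.2]{LPvG} to the linear function $a_0=\sum_i\varepsilon_iu^i$. It is flat for all constants $\varepsilon_i$.

\begin{proof}
Suppose that a hierarchy exists. By Proposition \ref{easy} and Lemma \ref{localflat} there is a homogeneous flat structure. By weights, its only non-zero Christoffel symbols in the coordinates $(t,x,y)$ have upper index $t$. Hence
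\[\mu=\na E=\tfrac1k\,\mathrm{Id}+e\otimes\sum_j\varepsilon_j\,du^j\]
for some functions $\varepsilon_j$. The diagonal part of $\mu$ is locally constant, so the $\varepsilon_j$ are constant. The off-diagonal entries of $\mu$ are $(u^i-u^j)\gamma_{ij}$, so $\gamma_{ij}=\varepsilon_j/(u^i-u^j)$.

We determine when such a connection is holomorphic along a face. With the notation $q(f)=(df)^2/f$, it is given by $\na du^i=\sum_{j\ne i}\varepsilon_j\,q(u^i-u^j)$. In the coordinates \eqref{face} put $q_\pm=q(w-u^3\pm\sigma)$. Then
\begin{align*}
\na du^3&=-\varepsilon_1q_+-\varepsilon_2q_-,\\
\na dw&=(\varepsilon_2-\varepsilon_1)\,q(\sigma)+\tfrac12\varepsilon_3(q_++q_-),\\
\na ds&=\frac m2\Big(\varepsilon_1+\varepsilon_2-1+\frac2m\Big)\frac{ds^2}{s}+\varepsilon_3\,\frac{q_+-q_-}{m\,s^{m/2-1}},
\end{align*}
where $q(\sigma)=\frac{m^2}4s^{m/2-2}ds^2$. Since $w-u^3$ is a unit, the terms containing $\varepsilon_3$ are holomorphic. So the connection is holomorphic along the face if and only if
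\begin{equation}\label{cond}
\varepsilon_1+\varepsilon_2=1-\frac2m,\qquad\text{and }\ \varepsilon_1=\varepsilon_2\ \text{ if $m$ is odd or }m=2.
\end{equation}

A branch of $(u^1-u^3)/(u^2-u^3)$ maps each triangle of the map dual to $\Pi$ onto a half-plane. The three corners of the triangle are the faces around a vertex of $\Pi$, and the three pairs $u^i,u^j$ meet there, one at each corner. By \eqref{cond} the sizes of these faces are the numbers $2/(1-\varepsilon_i-\varepsilon_j)$. The unordered triple of the $\varepsilon_i$ is the same everywhere, so $\Pi$ is uniform.

Conversely, let $\Pi$ be uniform. Adjacent triangles share two corners, so their third corners have the same size. Hence the $m_{ij}$ are preserved by analytic continuation, and \eqref{eps} defines a single-valued flat structure off $B$. It remains to check the second condition in \eqref{cond}, which amounts to $m_{13}=m_{23}$.

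If $m_{12}$ is odd, a loop around the face exchanges $u^1$ and $u^2$, so $m_{13}=m_{23}$. Let $m_{12}=2$. Since $k\ge2$, no vertex lies on two bigons, so every vertex lies on exactly one. Collapsing each bigon to an edge leaves a cycle, and the two remaining faces both have size $2k$. Thus \eqref{cond} holds along every face, and the connection extends to the $t$-axis by Hartogs' theorem.
\end{proof}

For instance, the dodecahedron gives a polynomial flat F-manifold with weights $(1,\frac1{10},\frac1{10})$ and $\varepsilon_i=\frac3{10}$. On the other hand, the functions
\[u^1=t+x^3,\qquad u^2=t+3xy^2-2y^3,\qquad u^3=t\]
correspond, after a shift of $t$, to a non-uniform map with faces of sizes $6,4,4,2,2$. This F-manifold has no hierarchy at the origin and, by Remark \ref{Tstr}, no $(T)$-structure.

\section{Some open questions}
The results for germs that are simple in codimension two are collected in the following table.
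\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Structure & Exists if and only if & Theorem\\
\hline\hline
Hierarchy, compatible connection & (L) is solvable & \ref{main}\\
\hline
Flat structure, $(T)$-structure & (L) is solvable & \ref{main}\\
\hline
Frobenius metric & $T_0M$ is a Frobenius algebra & \ref{frob}\\
\hline
\end{tabular}
\end{center}
Two questions are not settled here.
\begin{enumerate}
\item We do not know whether Theorems \ref{main} and \ref{frob} hold for all generically semisimple germs. Condition \eqref{tame} provides the Euler vector field, the local flat structures and the bound \eqref{bound}, on which Proposition \ref{overlap} depends. Without it, obstructions of higher order in $z$ may appear.
\item For germs that are not quasi-homogeneous we do not claim that the flat structure can be made compatible with $E$. This requires the solution of a Birkhoff problem at the base point. For universal unfoldings it was solved by M.~Saito \cite{SM} using Hodge theory.
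\end{enumerate}

\begin{thebibliography}{LPvG}
\bibitem[ABLR]{ABLR} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, \emph{Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.
\bibitem[AL]{AL} A.~Arsie, P.~Lorenzoni, \emph{Cyclic F-manifolds, distinguished connections and integrability}, arXiv:2605.25277.
\bibitem[BGKP]{BGKP} V.~Baranovsky, V.~Ginzburg, D.~Kaledin, J.~Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, Selecta Math. 22 (2016).
\bibitem[BH]{BH} A.~Basalaev, C.~Hertling, \emph{3-dimensional F-manifolds}, arXiv:2012.11443.
\bibitem[Bu]{Bu} L.~Bungart, \emph{On analytic fiber bundles I}, Topology 7 (1968).
\bibitem[DS]{DS} A.~D'Agnolo, P.~Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. 213 (2007).
\bibitem[DH1]{DH1} L.~David, C.~Hertling, \emph{Regular F-manifolds: initial conditions and Frobenius metrics}, Ann. Sc. Norm. Super. Pisa 17 (2017).
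\bibitem[DH2]{DH2} L.~David, C.~Hertling, \emph{Meromorphic connections over F-manifolds}, arXiv:1912.03331.
\bibitem[Du]{Du} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem[Gi]{Gi} A.~Givental, \emph{Singular Lagrangian manifolds and their Lagrangian maps}, J. Soviet Math. 52 (1990).
\bibitem[He]{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.
\bibitem[HM]{HM} C.~Hertling, Yu.~Manin, \emph{Weak Frobenius manifolds}, Int. Math. Res. Not. (1999).
\bibitem[KV]{KV} M.~Kashiwara, K.~Vilonen, \emph{Microdifferential systems and the codimension-three conjecture}, Ann. of Math. 180 (2014).
\bibitem[KMS]{KMS} M.~Kato, T.~Mano, J.~Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA 16 (2020).
\bibitem[LZ]{LZ} S.~Lando, A.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.
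\bibitem[LM]{LM} J.~M.~Landsberg, L.~Manivel, \emph{Legendrian varieties}, Asian J. Math. 11 (2007).
\bibitem[LPR]{LPR} P.~Lorenzoni, M.~Pedroni, A.~Raimondo, \emph{F-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) 47 (2011).
\bibitem[LPvG]{LPvG} P.~Lorenzoni, S.~Perletti, K.~van Gemst, \emph{Integrable hierarchies and F-manifolds with compatible connection}, arXiv:2408.02585.
\bibitem[Mal]{Mal} B.~Malgrange, \emph{D\'eformations de syst\`emes diff\'erentiels et microdiff\'erentiels}, Progr. Math. 37, Birkh\"auser, 1983.
\bibitem[Man]{Man} Yu.~Manin, \emph{F-manifolds with flat structure and Dubrovin's duality}, Adv. Math. 198 (2005).
\bibitem[SK]{SK} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ. RIMS 19 (1983).
\bibitem[SM]{SM} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989).
\bibitem[SvS]{SvS} C.~Sevenheck, D.~van Straten, \emph{Deformation of singular Lagrangian subvarieties}, Math. Ann. 327 (2003).
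\bibitem[Ts]{Ts} S.~Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991).
\end{thebibliography}
\end{document}
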